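\documentclass[11pt,a4paper]{amsart}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem*{example*}{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\NIR}{N_{\mathrm{IR}}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
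\DeclareMathOperator{\df}{def}

\title[Descartes' problem for large Newton polytopes]{The multivariable Descartes' problem for large Newton polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The multivariable Descartes' problem asks how many positive solutions $n$ real polynomial equations in $n$ variables can have when the signs of their coefficients are prescribed. For $n\ge2$ and large Newton polytopes, we find the asymptotic answer in three situations. If the equations share an arbitrary non-constant dense sign pattern, then all but a vanishing proportion of the complex solutions can be positive. The same holds for all but an exponentially small proportion of tuples of sign patterns on arbitrary polytopes, and for these the conjecture of Itenberg and Roy is asymptotically correct. Finally, it holds for biased random signs on a common polytope as soon as the expected number of coefficients of each sign tends to infinity, however slowly.
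\end{abstract}
\maketitle

\section*{Introduction}

\subsection*{Background}

In one variable, the signs of the coefficients say a great deal about the positive roots. The largest number of positive roots allowed by a sign pattern is its number of sign changes, by Descartes' rule and its converse \cite{Gr}. This is about $d/2$ for a typical pattern of degree $d$, and at most $2$ if only one coefficient is negative.

Now let $g_1,\dots,g_n$ be Laurent polynomials in $n$ variables with coefficients in $\mathbf S=\{0,+1,-1\}$. Write $N(g_1,\dots,g_n)$ for the largest number of nondegenerate positive solutions of a real system with these signs. Itenberg and Roy \cite{IR} defined a combinatorial number $\NIR$ by counting alternating cells in mixed subdivisions. Together with Bernstein's theorem \cite{Be}, their work gives
\begin{equation}\label{eq:chain}
\NIR(g_1,\dots,g_n)\le N(g_1,\dots,g_n)\le \MV(P_1,\dots,P_n)
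\end{equation}
whenever $g_i$ is supported in the convex body $P_i$. Here the mixed volume is normalized by $\MV(P,\dots,P)=\Vol(P)$, where $\Vol$ is $n!$ times Euclidean volume.

Itenberg and Roy conjectured that the first inequality is an equality. Li and Wang \cite{LW} found signs with $\NIR=2$ and $N\ge3$. Gross and Gunn \cite{GG} bounded $N$ from above by a multiplicity of the resultant over the hyperfield $\mathbf S$. Their bound is exact for the Li--Wang example, but not in general. There are also rules that take as input signs of minors of the coefficient matrix. These are sharp for circuits \cite{BD,BDF}, and Bihan has recently extended them to arbitrary supports \cite{Bi1}.

We study $N$ in the setting of Descartes' original rule, where every monomial is available, and we let the degree grow. By a \emph{convex body} we mean a compact convex subset of $\R^n$ with non-empty interior. We call $g$ \emph{dense on $dP$} if its support is $dP\cap\Z^n$.

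\subsection*{Equations with a common sign pattern}

If all coefficients of $g$ have the same sign, then $N(g,\dots,g)=0$. Our first theorem says that asymptotically this is the only obstruction.

\begin{maintheorem}[= Theorem~\ref{thm:common}]\label{A}
Let $n\ge2$, let $P\subset\R^n$ be a convex body and let $\eps>0$. If $d$ is large enough, then \emph{every} $g$ that is dense on $dP$ and has coefficients of both signs satisfies
\[
(1-\eps)\Vol(dP)\le N(g,\dots,g)\le \Vol(dP).
\]
\end{maintheorem}

Thus the sharp Descartes bound for $n$ dense equations of degree $d$ with a common sign pattern is either $0$ or $(1-o(1))d^n$. A single negative coefficient suffices, wherever it is placed. The theorem cannot be proved with alternating cells alone: for one pattern in the plane, $N=d^2$ while $\NIR\le(3/\pi^2+o(1))d^2$ (Example~\ref{ex:one}).

\subsection*{Typical signs and the Itenberg--Roy conjecture}

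Next we let the equations have unrelated signs and unrelated Newton polytopes. For almost all signs, both inequalities in \eqref{eq:chain} turn out to be asymptotic equalities.

\begin{maintheorem}[= Theorem~\ref{thm:typical}]\label{B}
Let $n\ge2$, let $P_1,\dots,P_n$ be convex bodies and let $\eps>0$. There is $c>0$ such that for large $d$, all but a proportion $e^{-cd^n}$ of the tuples $(g_1,\dots,g_n)$ with $g_i$ dense on $dP_i$ satisfy
\[
(1-\eps)\,d^n\MV(P_1,\dots,P_n)\le \NIR(g_1,\dots,g_n)\le N(g_1,\dots,g_n).
\]
\end{maintheorem}

In this sense the Itenberg--Roy conjecture is asymptotically true for almost all sign patterns.

\subsection*{Rare signs}

Descartes' rule is strongest when one sign is rare. If each coefficient of a univariate polynomial is negative with probability $p$, it allows $2p(1-p)d$ positive roots on average. For systems, the dependence on $p$ disappears.

\begin{maintheorem}[= Theorem~\ref{thm:rare}]\label{C}
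Let $n\ge2$ and let $g_1,\dots,g_n$ be dense on $dP$, each coefficient being negative with probability $p=p(d)$, independently. If $\min(p,1-p)\,d^n\to\infty$, then
\[
N(g_1,\dots,g_n)/\Vol(dP)\to1\quad\text{in probability.}
\]
\end{maintheorem}

The hypothesis is optimal. Along a subsequence where $\min(p,1-p)d^n$ is bounded, $g_1$ has only one sign with probability bounded away from zero.

\subsection*{Scope and earlier constructions}

In the situations above, no upper bound depending only on supports and signs can improve on the leading term of Bernstein's bound. This applies in particular to the resultant bound of \cite{GG}. We do not determine $N$ for every tuple of distinct dense patterns, and the conclusion of our theorems can fail for such tuples.

\begin{example*}
Let $g_i$ be dense of degree $d$, with $x_i^d$ as its only negative term. A system with these signs has the form $x_i^d=p_i(x)$, where $p_i$ has positive coefficients, degree at most $d$ and a non-zero constant term. The map $u\mapsto(\frac1d\log p_i(e^u))_i$ strictly decreases distances in the maximum norm, so it has at most one fixed point. Hence $N(g_1,\dots,g_n)\le1$.
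\end{example*}

We leave open whether it is enough that each $g_i$ has both signs in every ball of radius $o(d)$ in $dP$. Our results also say nothing about sparse supports.

When the signs may be chosen freely, systems with many positive solutions have been built from triangulations and mixed subdivisions \cite{BSS,Bi2}. Tiling a large polytope by simplices is a standard way to construct asymptotically maximal real varieties \cite{Ber}. We use that device, and we glue systems by Viro's method in the form developed by Sturmfels \cite{St}. What is needed in addition is a supply of local systems that accept the signs they are given.

\subsection*{Notation}\hfill

\noindent
\begin{tabular}{ll}
$|a|$, $\Delta_r$ & $a_1+\dots+a_n$, and $\{a\in\Z_{\ge0}^n:|a|\le r\}$\\
$\|v\|$ & Euclidean norm\\
$\ell$ & The linear form $x_1+\dots+x_n$\\
$N(g_1,\dots,g_n)$, $N(Q)$ & Descartes numbers, Definition~\ref{def:N}\\
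$\NIR(g_1,\dots,g_n)$ & Itenberg--Roy number, Definition~\ref{def:IR}\\
$\df(Q)$ & Deficit, Section~\ref{sec:cutting}
\end{tabular}

\section{Signs and patchworking}

Throughout, $n\ge2$. A \emph{solution} of a square system of real Laurent polynomials always means a common zero in $\R_{>0}^n$ at which the Jacobian is invertible.

\subsection{Descartes numbers}

\begin{definition}\label{def:N}
A real Laurent polynomial $f=\sum f(a)x^a$ is a \emph{lift} of the sign polynomial $g=\sum g(a)x^a$ if $\sgn f(a)=g(a)$ for all $a$. It is a \emph{weak lift} if $\sgn f(a)\in\{0,g(a)\}$ for all $a$. We let $N(g_1,\dots,g_n)$ be the largest number of solutions of a system of lifts.

When the $g_i$ are understood and $Q\subseteq\R^n$, we write $N(Q)$ for the same number after deleting all terms with exponent outside $Q$.
\end{definition}

Solutions persist under small perturbations, so weak lifts give the same maximum. In particular $N(Q)$ is monotone in $Q$. The number $N$ is unchanged if we multiply one $g_i$ by $\pm x^a$, or apply one affine automorphism of $\Z^n$ to all exponents.

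\begin{definition}\label{def:IR}
Let $\omega_i\colon\supp(g_i)\to\R$ be functions, called \emph{heights}. A point $u\in\R^n$ is \emph{alternating} if, for each $i$, the minimum of $\omega_i(a)+\langle a,u\rangle$ is attained at exactly two exponents $a_i,b_i$, these carry opposite signs, and the $n$ vectors $a_i-b_i$ are linearly independent. We let $\NIR(g_1,\dots,g_n)$ be the largest number of alternating points over all heights.
\end{definition}

Alternating points persist when the heights are perturbed. So the maximum is attained at generic heights, and $\NIR$ is the number introduced in \cite{IR} and denoted $\epsilon$-$N$ in \cite{GG}. Both papers prove $\NIR\le N$.

\subsection{Gluing and repeating}

The first lemma is the simplest case of patchworking.

\begin{lemma}\label{lem:glue}
Let $\lambda\in\R^n\setminus\{0\}$ and $c_1,\dots,c_n\in\R$. Suppose that $f_i$ is supported in $\{\langle\lambda,a\rangle<c_i\}$ and $f_i'$ in $\{\langle\lambda,a\rangle>c_i\}$, and that the systems $(f_i)$ and $(f'_i)$ have $m$ and $m'$ solutions. For small $t>0$, the system
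\[
F_i(x)=f_i(x)+t^{-c_i}f_i'(t^{\lambda_1}x_1,\dots,t^{\lambda_n}x_n)
\]
has at least $m+m'$ solutions, and $F_i$ has the same signs as $f_i+f_i'$.
\end{lemma}

\begin{proof}
As $t\to0$ we have $F_i(x)\to f_i(x)$ and $t^{c_i}F_i(t^{-\lambda}y)\to f_i'(y)$ coefficientwise. The first limit gives $m$ solutions in a fixed compact subset of $\R^n_{>0}$. The second gives $m'$ solutions that leave every such subset.
\end{proof}

For an integer $R>n$, the hyperplanes $a_i\in R\Z$ and $a_i-a_j\in R\Z$ cut $\R^n$ into open simplices of normalized volume $R^n$, which we call \emph{$R$-alcoves}. Up to translating and permuting coordinates, each is $\{0<a_1<\dots<a_n<R\}$. Its set of lattice points is therefore the image of $\Delta_{R-n-1}$ under an affine automorphism of $\Z^n$.

\begin{corollary}\label{cor:cut}
For every $Q\subseteq\R^n$ and every half-space $H$, open or closed,
\[
N(Q)\ge N(Q\cap H)+N(Q\setminus H).
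\]
Consequently $N(Q)\ge\sum_T N(T)$, summed over the $R$-alcoves $T\subseteq Q$.
\end{corollary}

\begin{proof}
The supports are finite, so their parts in $H$ and outside $H$ are strictly separated. Apply Lemma~\ref{lem:glue}. For the second claim, cut along the walls of the alcoves one after another.
\end{proof}

\begin{lemma}\label{lem:sheets}
Let $f,y_2,\dots,y_n$ be Laurent polynomials such that the system $f=0$, $y_i=c_i$ has $m$ solutions. If $Y_i$ consists of $K$ real numbers close enough to $c_i$, then the system
\[
f=0,\qquad \prod_{c\in Y_i}(y_i-c)=0\quad(2\le i\le n)
\]
has at least $m$ solutions for each value of $(y_2,\dots,y_n)$ in $\prod Y_i$, and so at least $mK^{n-1}$ in all.
\end{lemma}

\begin{proof}
This follows from the implicit function theorem, since exactly one factor of each product vanishes at each of the points obtained.
\end{proof}

We will also use an elementary fact: the points of a convex set of diameter $D$ that lie within distance $r$ of its boundary have volume $O(rD^{n-1})$.

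\section{Equations with a common sign pattern}

In this section $g_1=\dots=g_n=g$. We call a lattice point positive or negative according to its coefficient in $g$. A set is \emph{two-signed} if it contains points of both kinds. The starting observation is that only one equation has to respect the signs.

\begin{lemma}\label{lem:one}
Let $f$ be a weak lift of $g$, and let $h_2,\dots,h_n$ be arbitrary real polynomials supported in $\supp(g)$. Then $f=h_2=\dots=h_n=0$ has at most $N(g,\dots,g)$ solutions.
\end{lemma}

\begin{proof}
After a perturbation, which loses no solutions, $f$ is a lift. For small $\delta>0$ the polynomials $f,f+\delta h_2,\dots,f+\delta h_n$ are lifts, and they form an equivalent system.
\end{proof}

We give two local constructions, one for regions where the signs are well mixed and one for regions where they are constant. We then cut $dP$ into pieces to which they apply.

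\subsection{Simplices with a two-signed corner}

\begin{proposition}\label{prop:simplex}
Let $0\le s<r$. If $\supp(g)=\Delta_r$ and $\Delta_s$ is two-signed, then
\[
N(g,\dots,g)\ge(r-s-1)(r-1)^{n-1}.
\]
\end{proposition}

\begin{proof}
We may assume $r\ge2$. Call $\{a\in\Delta_r:|a|=k\}$ the $k$-th layer. Let $l$ be the largest integer in $(s,r]$ whose layer is not two-signed, and put $l=s$ if there is none.

Suppose $l<r$. For $l<k\le r$, choose $b_k$ of sign $(-1)^k$ in the $k$-th layer. Choose $c_k>0$ with
\[
\sum_{k=l+1}^r(-1)^kc_kz^k=\pm z^{l+1}\prod_{j=1}^{r-l-1}(z-j),
\]
and let $f'=\sum(-1)^kc_kx^{b_k}$. This is a weak lift, and the system $f'=0$, $x_i/x_1=1$ has $r-l-1$ solutions. Lemma~\ref{lem:sheets} gives homogeneous polynomials $h_i'=\prod_{c\in Y_i}(x_i-cx_1)$ of degree $r$ such that $(f',h_2',\dots,h_n')$ has at least $(r-l-1)r^{n-1}$ solutions.

Suppose $l>s$. Then $\Delta_s$ contains a point $a$ whose sign is opposite to that of the $l$-th layer. Put $m=l-|a|\ge l-s$. For small $\delta>0$,
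\begin{equation}\label{eq:inner}
f=-g(a)\,x^a\Big(\ell^m-1+\delta\prod_{j=1}^m(x_1-jx_2)\Big)
\end{equation}
is a weak lift, supported on $a$ and the $l$-th layer. The system $f=0$, $\ell=1$, $x_3=\dots=x_n=1/n$ has $m$ solutions. Lemma~\ref{lem:sheets} gives $h_i$ of degree $r-1$ such that $(f,h_2,\dots,h_n)$ has at least $(l-s)(r-1)^{n-1}$ solutions.

If $s<l<r$, glue these two systems by Lemma~\ref{lem:glue}, with $\lambda=(1,\dots,1)$, with threshold $l+\frac12$ for the first equation and $r-\frac12$ for the others. If $l=s$ or $l=r$, one of the systems is enough. In each case Lemma~\ref{lem:one} finishes the proof.
\end{proof}

\subsection{Regions of constant sign}

\begin{proposition}\label{prop:pyramid}
Let $S\subset\Z^n\setminus\{0\}$ be a finite set generating the group $\Z^n$, and let $\Pi=\conv(S\cup\{0\})$. There is a constant $C_S$ with the following property. Let $K\ge1$, and suppose that $\supp(g)\supseteq K\Pi\cap\Z^n$, that $0$ is negative, and that every non-zero sum of exactly $K$ elements of $S$ is positive. Then
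\[
N(g,\dots,g)\ge K^n\Vol(\Pi)-C_SK^{n-1}.
\]
\end{proposition}

\begin{proof}
The map $x\mapsto[1:(x^s)_{s\in S}]$ embeds $(\C^*)^n$ in projective space. The closure $X$ of its image is irreducible of degree $\Vol(\Pi)$. Consider tuples $(q_2,\dots,q_n)$ of polynomials supported in $S$. By Bertini's theorem, for a non-empty Zariski open set of tuples, the hyperplanes $q_i=1$ cut $X$ in an irreducible curve $\Gamma$ of degree $\Vol(\Pi)$.

We can also require that the $q_i$ have positive coefficients, and that $q_2=\dots=q_n=1$ holds at a positive point where the differentials $dq_i$ are independent. Indeed, these conditions are open among real tuples, so it suffices to see that they can be met. If $q$ has positive coefficients with sum $1$, its gradient at $(1,\dots,1)$ can be any point in the relative interior of $\conv(S)$, and such points span $\R^n$.

Fix such a tuple, and a small regular analytic arc $\gamma\subset\Gamma\cap\R_{>0}^n$ on which the $dq_i$ are independent. Let $V$ be the space of real functions on $\gamma$ spanned by the $x^b$, where $b$ is a sum of at most $K$ elements of $S$. As $\gamma$ is Zariski dense in $\Gamma$, the dimension $M$ of $V$ is the value at $K$ of the Hilbert function of $\Gamma$. Hence
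\[
M-1\ge K\Vol(\Pi)-C_S
\]
with $C_S$ independent of $K$. Since $q_2=1$ on $\gamma$, multiplying by powers of $q_2$ shows that sums of \emph{exactly} $K$ elements suffice to span $V$.

The space $V$ contains a function with $M-1$ simple zeros. To see this, center a parameter $t$ at a point where the Wronskian of $V$ is non-zero. There is then a basis $\phi_j=t^j+O(t^M)$, $0\le j<M$. If $\sum p_jt^j$ has $M-1$ simple real roots, then $\sum p_j\tau^{-j}\phi_j(\tau t)$ converges to it as $\tau\to0$, together with its derivative, which proves the claim. Represent such a function by a polynomial $\psi$ supported on sums of exactly $K$ elements of $S$, and put
\[
f=q_2^K-1+\delta\psi .
\]
Every such sum has a positive coefficient in $q_2^K$. The constant term of $q_2^K$ is less than $1$, because $q_2^K=1$ on $\gamma$ and there are other terms. So $f$ is a weak lift for small $\delta>0$. On $\gamma$ we have $f=\delta\psi$, so the system $f=0$, $q_i=1$ has at least $M-1$ solutions. The products in Lemma~\ref{lem:sheets}, with $y_i=q_i$, are supported in $K\Pi$. Lemma~\ref{lem:one} now gives $N(g,\dots,g)\ge(M-1)K^{n-1}$.
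\end{proof}

For the rest of the section, $P$ is a fixed convex body and $g$ is dense on $dP$. Constants in $O(\cdot)$ depend only on $P$. Every $o(d^n)$ is uniform in $g$ and in the sets involved.

\begin{corollary}\label{cor:constant}
Let $Q'\subseteq Q\subseteq dP$ be convex and let $a\in Q\cap\Z^n$. If all lattice points of $Q'\setminus\{a\}$ have sign $-g(a)$, then $N(Q)\ge\Vol(Q')-o(d^n)$.
\end{corollary}

\begin{proof}
We may assume $a$ is negative. Fix $\beta\in(0,1)$ and put
\[
K=\lceil\beta d\rceil,\qquad Z=(Q'-a)/K,\qquad S=(Z\cap\Z^n)\setminus\{0\}.
\]
The set $Z$ lies in a ball of radius $O(1/\beta)$ about $0$. So there are only finitely many possibilities for $S$, and the closed unit lattice cubes contained in $Z$ cover it up to volume $O(\beta^{1-n})$.

If there is no such cube, then $\Vol(Q')=O(\beta d^n)$. Otherwise $S$ generates $\Z^n$, and $\Pi=\conv(S\cup\{0\})$ contains all these cubes. By convexity, $a+K\Pi\subseteq Q$, and $a+b\in Q'$ whenever $b$ is a sum of $K$ elements of $S$. So Proposition~\ref{prop:pyramid} applies after translating by $-a$. In both cases $N(Q)\ge\Vol(Q')-O(\beta d^n)$ once $d$ is large in terms of $\beta$ and $P$. Since $\beta$ is arbitrary, the claim follows.
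\end{proof}

\subsection{Cutting the Newton polytope}\label{sec:cutting}

Define the \emph{deficit} of a convex set $Q\subseteq dP$ by $\df(Q)=\Vol(Q)-N(Q)$. By Corollary~\ref{cor:cut}, it is subadditive under cuts by hyperplanes. A piece with only one sign would lose its whole volume, so we have to avoid creating such pieces.

\begin{lemma}\label{lem:separated}
Let $Q\subseteq dP$ be convex and two-signed. Suppose that a half-space $H$ contains all its positive points and none of its negative points. Then $\df(Q)=o(d^n)$.
\end{lemma}

\begin{proof}
Fix a small $\eta>0$. If one of $Q\cap H$ and $Q\setminus H$ has volume at most $\eta d^n$, apply Corollary~\ref{cor:constant} with $Q'$ equal to the other and $a$ a point of the opposite sign. This gives $\df(Q)\le\eta d^n+o(d^n)$.

Otherwise both parts contain balls of radius $\kappa d$, where $\kappa>0$ depends only on $\eta$ and $P$. By convexity, $Q$ contains a ball of this radius centered at a point $z\in\partial H$. Cut $Q$ along a hyperplane through $z$ that makes an angle $\eta$ with $\partial H$. The two hyperplanes divide the ball into four open wedges, and for large $d$ each wedge contains a lattice point. Hence both pieces of $Q$ are two-signed. Each is the union of a convex set of constant sign and a wedge of volume $O(\eta d^n)$. Applying Corollary~\ref{cor:constant} to both gives $\df(Q)\le O(\eta d^n)+o(d^n)$. Since $\eta$ is arbitrary, we are done.
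\end{proof}

\begin{lemma}\label{lem:split}
Let $Q\subseteq dP$ be convex and two-signed, and let $H$ be a half-space. There are convex sets $Q_1\subseteq Q\cap H$ and $Q_2\subseteq Q\setminus H$, each two-signed or empty, such that
\[
\df(Q)\le\df(Q_1)+\df(Q_2)+o(d^n).
\]
\end{lemma}

\begin{proof}
If $Q\cap H$ and $Q\setminus H$ are both two-signed, use Corollary~\ref{cor:cut}. Otherwise, by symmetry, we may assume that $Q\cap H$ has no negative point, and we take $Q_1=\emptyset$. By perturbing an inequality defining $H$, choose a linear form $\lambda$ and a number $c$ such that
\begin{itemize}
\item $\lambda$ is injective on $Q\cap\Z^n$;
\item $\lambda<c$ on the lattice points of $Q\cap H$, and $\lambda>c$ on those of $Q\setminus H$;
\item $Q\cap H\cap\{\lambda>c\}$ has volume at most $1$.
\end{itemize}
Let $a$ be the negative point of $Q$ with the least value of $\lambda$. Put $A=Q\cap\{\lambda\le\lambda(a)\}$ and $B=Q\setminus A$. Since $a$ is the only negative point of $A$, Corollary~\ref{cor:constant} gives $\df(A)=o(d^n)$.

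If $B$ is two-signed, take $Q_2=B\setminus H$. It has the same lattice points as $B$ and volume at least $\Vol(B)-1$, so $\df(Q)\le\df(A)+\df(Q_2)+1$.

In the remaining cases we take $Q_2=\emptyset$. If $B$ has no negative point, Corollary~\ref{cor:constant} applies with $Q'=Q$. If $B$ has no positive point, Lemma~\ref{lem:separated} applies with the half-space $\{\lambda<\lambda(a)\}$. Either way $\df(Q)=o(d^n)$.
\end{proof}

\begin{theorem}\label{thm:common}
Uniformly over all $g$ that are dense on $dP$ and have both signs,
\[
N(g,\dots,g)=\Vol(dP)-o(d^n).
\]
\end{theorem}

\begin{proof}
By \eqref{eq:chain} we only need to bound $\df(dP)$ from above. Enclose $P$ in a fixed half-open cube $W$. Divide $dW$ into $2^{nj}$ equal half-open cubes, which we call the cubes of level $j$. Let $m_j$ be the proportion of them that are two-signed. Then $1\ge m_0\ge m_1\ge\dots\ge0$.

Fix large integers $L$ and $J$. Some $j\in\{0,L,\dots,(J-1)L\}$ satisfies $m_j-m_{j+L}\le1/J$. Call a cube of level $j$ \emph{rich} if all its subcubes of level $j+L$ are two-signed. A two-signed cube that is not rich contributes at least $2^{-n(j+L)}$ to $m_j-m_{j+L}$. So these cubes have total volume $O(2^{nL}d^n/J)$.

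Starting from $dP$, apply Lemma~\ref{lem:split} to every current piece, for each hyperplane of the grid of level $j$ in turn. The number of applications is bounded in terms of $n$, $L$ and $J$. We obtain
\[
\df(dP)\le\sum_Q\df(Q)+o(d^n),
\]
where the sets $Q$ are convex, two-signed and contained in distinct cubes of level $j$. For those in cubes that are not rich, we use $\df(Q)\le\Vol(Q)$.

Suppose $Q$ lies in a rich cube, of side $\Lambda$. Put $R=\lfloor2^{-L/2}\Lambda\rfloor$. The $R$-alcoves contained in $Q$ cover it up to volume $O(2^{-L/2}\Lambda^n)$. Let $T$ be one of them. As $L$ is large, $T$ contains a cube of level $j+L$ within distance $O(2^{-L}\Lambda)$ of any given vertex, and this cube is two-signed. So when we identify $T\cap\Z^n$ with $\Delta_{R-n-1}$, the corner $\Delta_s$ is two-signed for some $s=O(2^{-L/2}R)$. For large $d$, Proposition~\ref{prop:simplex} gives
\[
N(T)\ge\big(1-O(2^{-L/2})\big)\Vol(T).
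\]
By Corollary~\ref{cor:cut}, $\df(Q)=O(2^{-L/2}\Lambda^n)$. Summing over all $Q$,
\[
\df(dP)\le O\big(2^{-L/2}+2^{nL}/J\big)\,d^n+o(d^n).
\]
The first coefficient is as small as we like if we choose $L$, and then $J$, large enough.
\end{proof}

\begin{example}\label{ex:one}
Let $g$ have support $\Delta_d$, with only the constant term negative. The polynomial \eqref{eq:inner} with $a=0$ and $m=d$, together with Lemmas~\ref{lem:sheets} and~\ref{lem:one}, shows that $N(g,\dots,g)=d^n$.

Now let $n=2$ and choose any heights. Every alternating point is a vertex of the convex region
\[
\{u:\omega_i(0)\le\omega_i(b)+\langle b,u\rangle\text{ for all }b\in\Delta_d,\ i=1,2\}.
\]
This region has at most one edge for each primitive vector in $\Delta_d$. Primitive vectors have density $6/\pi^2$, so $\NIR(g,g)\le(3/\pi^2+o(1))d^2$.
\end{example}

\section{Typical signs}

We prove Theorem~\ref{B} in a form that also allows zero coefficients. A random tuple of sign polynomials is \emph{$\rho$-random on $(Q_1,\dots,Q_n)$} if $g_i$ is supported in $Q_i$, all coefficients are independent, and the coefficient of $g_i$ at each lattice point of $Q_i$ takes each of the values $+1$ and $-1$ with probability at least $\rho$.

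\subsection{Separating the mixed cells}

In a mixed subdivision, one segment usually belongs to many mixed cells. We first move the segments apart, so that each cell has its own supply of monomials. The \emph{$r$-tube} around a segment is its closed $r$-neighborhood.

\begin{lemma}\label{lem:tubes}
Let $P_1,\dots,P_n$ be convex bodies and let $\eps>0$. There are distinct points $u_1,\dots,u_m\in\R^n$, numbers $c_{ij}$, a radius $r>0$ and $r$-tubes $T_{ij}\subseteq P_i$ around segments $p_{ij}+[0,1]v_{ij}$ such that
\begin{enumerate}
\item the numbers $|\det(v_{1j},\dots,v_{nj})|$ are non-zero, and their sum over $j$ is at least $(1-\eps)\MV(P_1,\dots,P_n)$;
\item $c_{ij}<c_{ik}+\langle a,u_j-u_k\rangle$ whenever $j\ne k$ and $a\in T_{ik}$.
\end{enumerate}
For each $i$, the tubes $T_{i1},\dots,T_{im}$ are pairwise disjoint.
\end{lemma}

\begin{proof}
Choose rational polytopes in the interiors of the $P_i$ with mixed volume at least $(1-\eps)\MV(P_1,\dots,P_n)$. Put generic heights $\omega_i$ on their vertices and let $\phi_i(u)=\min_b(\omega_i(b)+\langle b,u\rangle)$. Let $u_1,\dots,u_m$ be the points at which each minimum is attained at exactly two vertices, with linearly independent differences. Write $E_{ij}$ for the segment joining the two vertices and $v_{ij}$ for their difference. The mixed volume of the polytopes is $\sum_j|\det(v_{1j},\dots,v_{nj})|$ by the mixed cell formula \cite{HS}. This gives (1).

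Choose $\eta>0$ so small that each $E_{ij}-\eta u_j$ lies in the interior of $P_i$, and put $c_{ij}=\phi_i(u_j)-\frac\eta2\|u_j\|^2$. For $b\in E_{ik}$ we have $\phi_i(u_j)\le\phi_i(u_k)+\langle b,u_j-u_k\rangle$. With $a=b-\eta u_k$, this becomes
\[
c_{ij}\le c_{ik}+\langle a,u_j-u_k\rangle-\tfrac\eta2\|u_j-u_k\|^2 .
\]
So (2) holds for thin enough tubes around the segments $E_{ij}-\eta u_j$. If a point lay in both $T_{ij}$ and $T_{ik}$, adding the two instances of (2) would give $0<0$.
\end{proof}

\subsection{Filling one cell}

Vectors $w_1,\dots,w_{n-1}\in\Z^n$ form a \emph{primitive set} if they extend to a basis of $\Z^n$. We use the following theorem of Elizalde and Woods \cite[Theorem~1]{EW}. Choose the $w_i$ independently and uniformly from integer boxes of side $B$, whose positions are bounded by a polynomial in $B$. Then the probability that they form a primitive set tends to $1/(\zeta(2)\cdots\zeta(n))$ as $B\to\infty$. In particular, such boxes contain a primitive set when $B$ is large.

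The idea of the next proof is to use only a short alternating arithmetic progression from each of the first $n-1$ equations. These equations then define parallel monomial curves. On such a curve many monomials of the last equation become proportional, and among them we can almost always find the sign we want.

\begin{proposition}\label{prop:cell}
Let $T_i$ be the $r$-tube around $E_i=p_i+[0,1]v_i$, where $D=|\det(v_1,\dots,v_n)|>0$. Let $\rho,\eps>0$. There is $c>0$ such that the following holds for large $d$. If $(g_i)$ is $\rho$-random on $(dT_1,\dots,dT_n)$, then with probability at least $1-e^{-cd^n}$ there are subsets $A_i\subseteq\supp(g_i)$ and heights on the $A_i$ with at least $(1-\eps)Dd^n$ alternating points.
\end{proposition}

\begin{proof}
Let $V=1+\max\|v_i\|$. Choose an integer $s$ with $(1-\rho)^s\le\eps/8$, and then an integer $K$ with $(n+s)V/K\le r$. Using boxes of side $\lfloor\sqrt d\rfloor$, choose a primitive set
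\[
w_i=dv_i/K+O(\sqrt d)\qquad(1\le i<n).
\]
For large $d$ we have $\|w_i\|\le Vd/K$.

\emph{The first $n-1$ equations.} Fix $i<n$ and $0<\kappa<\min(r/2,\|v_i\|/3K)$. As $a$ runs over the lattice points within distance $\kappa d$ of $dp_i$, the progressions $\{a+tw_i:0\le t\le K\}$ lie in $dT_i$ and are pairwise disjoint. Their number has order $d^n$, and each has signs $(-1)^t$ with probability at least $\rho^{K+1}$. So one of them does, except with probability exponentially small in $d^n$. Call it $A_i=\{a_i+tw_i\}$.

\emph{The last equation.} Define $\nu\in\Z^n$ by $\langle\nu,b\rangle=\det(w_1,\dots,w_{n-1},b)$. By primitivity, this form maps $\Z^n$ onto $\Z$. Let $I$ be the set of integer values that it takes on the segment $dE_n$. Then $I$ is an interval of integers, and
\[
\#I=(1+o(1))\,Dd^n/K^{n-1}.
\]
Given $l\in I$, take $z\in dE_n$ and $b\in\Z^n$ with $\langle\nu,z\rangle=\langle\nu,b\rangle=l$. Subtracting integer multiples of the $w_i$ from $b$, we may assume $b-z\in\sum[0,1)w_i$. The $s$ points $b,b+w_1,\dots,b+(s-1)w_1$ are then within $(n+s)Vd/K\le rd$ of $z$, so they lie in $dT_n$.

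Call $l$ \emph{good} if one of these points has sign $(-1)^l$ in $g_n$, and let $b_l$ be such a point. These events are independent for distinct $l$, and each fails with probability at most $\eps/8$. By Hoeffding's inequality, at most $\eps\,\#I/4$ of them fail, except with probability exponentially small in $d^n$. In that case there are at least $(1-\eps/2)\#I-1$ values of $l$ such that $l$ and $l+1$ are both good. Let $A_n=\{b_l:l\text{ good}\}$.

\emph{The heights.} Give $a_i+tw_i$ the height $t^2$ and give $b_l$ the height $\Lambda l^2$, where $\Lambda$ is large. For each $(t_1,\dots,t_{n-1})\in\{0,\dots,K-1\}^{n-1}$, the equations $\langle w_i,u\rangle=-(2t_i+1)$ define a line $\{u^0+\tau\nu:\tau\in\R\}$. These $K^{n-1}$ lines are disjoint. On such a line, the $i$-th minimum is attained exactly at $t=t_i$ and $t=t_i+1$, for every $i<n$. The last minimum is that of
\[
\Lambda l^2+\langle b_l,u^0\rangle+\tau l
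\]
over the good $l$. For large $\Lambda$, the points $(l,\Lambda l^2+\langle b_l,u^0\rangle)$ form a strictly convex chain, for each of the finitely many $u^0$. So whenever $l$ and $l+1$ are good, there is a $\tau$ for which the minimum is attained exactly at $b_l$ and $b_{l+1}$. These have opposite signs, and $b_{l+1}-b_l$ is independent of the $w_i$ because its product with $\nu$ is $1$. We have found at least
\[
K^{n-1}\big((1-\eps/2)\#I-1\big)\ge(1-\eps)Dd^n
\]
alternating points.
\end{proof}

\begin{theorem}\label{thm:typical}
Let $P_1,\dots,P_n$ be convex bodies and let $\rho,\eps>0$. There is $c>0$ such that for large $d$, every $\rho$-random tuple on $(dP_1,\dots,dP_n)$ satisfies
\[
\NIR(g_1,\dots,g_n)\ge(1-\eps)\,d^n\MV(P_1,\dots,P_n)
\]
with probability at least $1-e^{-cd^n}$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:tubes} with $\eps/2$, and then Proposition~\ref{prop:cell} with $\eps/2$ to each of the $m$ cells. Outside an event of exponentially small probability, we get sets $A_{ij}\subseteq dT_{ij}$ and heights $\theta_{ij}$ on them, with the required number of alternating points in total. For $a\in A_{ij}$, put
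\[
\omega_i(a)=dc_{ij}-\langle a,u_j\rangle+\delta\theta_{ij}(a).
\]
This is well defined because the tubes are disjoint.

Let $u$ be an alternating point for the $j$-th cell. At $u_j+\delta u$, an exponent $a\in A_{ij}$ has the value
\[
dc_{ij}+\delta\big(\theta_{ij}(a)+\langle a,u\rangle\big).
\]
As $\delta\to0$, the value of an exponent $a\in A_{ik}$ with $k\ne j$ tends to $dc_{ik}+\langle a,u_j-u_k\rangle$. This exceeds $dc_{ij}$ by Lemma~\ref{lem:tubes}(2). Choose $\delta>0$ small, and give all remaining exponents very large heights. Then all the points $u_j+\delta u$ are alternating, and they are distinct.
\end{proof}

\begin{remark}
Changing the signs of some variables preserves $\rho$-randomness. So a typical tuple of patterns has, for each of the $2^n$ orthants, a lift with almost all its complex torus zeros in that orthant.
\end{remark}

\section{Rare signs}

If negative coefficients are very rare, there may be no alternating progressions. On the other hand the $n$ patterns then almost coincide, which suggests using Lemma~\ref{lem:one} again. We shift the equations so that one negative term of each sits at the origin, and we avoid all the other negative positions.

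\subsection{Avoiding a set of exponents}

A \emph{path} is a sequence of lattice points in which each step adds a standard basis vector.

\begin{proposition}\label{prop:holes}
Let $k,D,D'$ be integers with $0\le nk<D\le D'$. Let $H\subseteq\Delta_{D'}\setminus\{0\}$ have fewer than $\binom{k+n}{n}$ elements, and suppose it contains no path from $\{|a|=D\}$ to $\{|a|=D'\}$. If each $g_i$ is negative at $0$ and positive on $\Delta_{D'}\setminus(H\cup\{0\})$, then
\[
N(g_1,\dots,g_n)\ge D(D-nk)(D-k)^{n-2}.
\]
\end{proposition}

\begin{proof}
We use a discrete form of balayage. Given a polynomial $\psi$ of degree at most $D$, repeatedly replace each monomial $x^a$ with $a\in H$ by $\ell x^a$. By the condition on paths, the process ends with a polynomial $\Sigma(\psi)$ supported in $\Delta_{D'}\setminus H$. The map $\Sigma$ is linear. It preserves constant terms and non-negativity of coefficients, and $\Sigma(\psi)=\psi$ on the hyperplane $\ell=1$. Therefore
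\[
f_0=\Sigma(\ell+\ell^2+\dots+\ell^D)-D
\]
is a weak lift of every $g_i$ and vanishes on that hyperplane. Its support $U$ contains the support of every $\Sigma(\psi)$. In particular, $U\supseteq\Delta_D\setminus H$.

Put $(y_2,\dots,y_n)=(\ell,x_3,\dots,x_n)$, so that $x_1,y_2,\dots,y_n$ are linear coordinates. Let $\psi(x_1)$ have degree $D$ and $D$ simple roots in $(0,2/n)$. For small $\delta>0$, the polynomial $f=f_0+\delta\Sigma(\psi)$ has the same support and signs as $f_0$. It has $D$ simple positive zeros on the line $y=(1,1/n,\dots,1/n)$. By Lemma~\ref{lem:sheets}, there are sets $Y_i$ of size $D-k$ such that $f$ has at least $D$ simple positive zeros on each line $y=c$ with $c\in\prod Y_i$.

The polynomials of degree at most $k$ form a space of dimension $\binom{k+n}{n}>\#H$. So we can choose non-zero $q_i$ in this space such that
\[
h_i=q_i\prod_{c\in Y_i}(y_i-c)\qquad(2\le i\le n)
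\]
has no exponent in $H$. Then $h_i$ is supported in $U$.

It remains to keep the solutions away from the zeros of $q=q_2\cdots q_n$. Expand $q$ in powers of $x_1$ and choose a non-zero coefficient. This is a polynomial in $y$ of degree at most $(n-1)k$. By the Schwartz--Zippel lemma, it vanishes at no more than $(n-1)k(D-k)^{n-2}$ points of $\prod Y_i$. So on at least $(D-nk)(D-k)^{n-2}$ of our lines, $q$ has only finitely many zeros. Add a small constant to $f$ so that it vanishes at none of these finitely many points. Each of these lines then carries at least $D$ solutions of $f=h_2=\dots=h_n=0$. For small $\delta'>0$, the equivalent system $f,f+\delta'h_2,\dots,f+\delta'h_n$ consists of weak lifts.
\end{proof}

\subsection{Arbitrary bias}

\begin{theorem}\label{thm:rare}
For every convex body $P$ and every $\eps>0$ there is a constant $C$ with the following property. Let $g_1,\dots,g_n$ be dense on $dP$, with independent coefficients that are negative with probability $p$. If $\min(p,1-p)\,d^n\ge C$, then
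\[
N(g_1,\dots,g_n)\ge(1-\eps)\Vol(dP)
\]
with probability at least $1-\eps$.
\end{theorem}

\begin{proof}
By symmetry we may assume $p\le1/2$. Taking $C$ large forces $d$ to be large. For any fixed $p_0>0$, Theorem~\ref{thm:typical} with $\rho=p_0$ covers all $p\ge p_0$. So we may assume $p\le p_0$, where $p_0$ will be chosen in terms of $P$ and $\eps$.

For a small fixed $\beta>0$, the $\lfloor\beta d\rfloor$-alcoves in $dP$ cover all but a proportion $\eps/2$ of it, and their number is bounded. By Corollary~\ref{cor:cut} and a union bound, it is enough to prove the assertion for one alcove, with a smaller $\eps$. We may thus assume that every $g_i$ has support $\Delta_r$, and that $pr^n$ is as large as we wish.

Fix a small $\eta>0$ and put $k=\lfloor\eta r\rfloor$, $D'=r-k$ and $D=r-2k$. For each $i$, reveal the coefficients of $g_i$ on $\Delta_k$ in order of increasing degree, until a negative one appears, say at $s_i$. This fails for some $i$ with probability at most $n\exp(-p\binom{k+n}{n})$, which is small when $pr^n$ is large.

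Condition on $s_1,\dots,s_n$, and let
\[
H=\{a\in\Delta_{D'}\setminus\{0\}:g_i(s_i+a)=-1\text{ for some }i\}.
\]
None of the coefficients in this definition has been revealed. So the points of $\Delta_{D'}\setminus\{0\}$ lie in $H$ independently, each with probability at most $np_0$. By Markov's inequality, $\#H\ge\binom{k+n}{n}$ has probability $O(p_0\eta^{-n})$. The probability that $H$ contains a path from $\{|a|=D\}$ to $\{|a|=D'\}$ is at most $(r+1)^n(n^2p_0)^k$. Both are small if we choose $p_0$ small in terms of $\eta$ and $\eps$, and then $r$ large.

Outside these three events, Proposition~\ref{prop:holes} applies to the polynomials $x^{-s_i}g_i$. It gives $N(g_1,\dots,g_n)\ge(1-O(\eta))r^n$, which proves the theorem when $\eta$ is small enough.
\end{proof}

\end{document}
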